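\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

\title[Quantum isometries of cubes and spheres]{Quantum isometries of uniform noncommutative cubes and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica associated a noncommutative cube and a noncommutative sphere to each uniform reflection group $\Gamma=\langle g_1,\ldots,g_N\rangle$. He conjectured that, apart from three basic cases, both have quantum isometry group $\widehat{\Gamma}\rtimes S_N$. We prove this for all the spheres, and for all the cubes with $N\neq3,4$. For the cubes with $N=3,4$ the conjecture is false, and we determine the exceptions and their quantum isometry groups. We also prove, for $N\geq3$, his conjecture on the spheres associated to the easy quantum groups $H_N^{\diamond k}$.
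\end{abstract}

\maketitle

\section*{Introduction}

Quantum isometry groups were introduced by Goswami \cite{gos}, within Woronowicz's theory of compact quantum groups \cite{wor}. Many of the explicit computations concern either noncommutative spheres, as in \cite{bgo}, or duals of discrete groups, as in \cite{bsk}, \cite{bhs}, \cite{gma}. In both settings the answer is often an easy subgroup, in the sense of \cite{bsp}, of Wang's quantum group $O_N^+$ \cite{wan}.

Banica connected the two settings in \cite{ban}. To each group $\mathbb Z_2^{*N}\to\Gamma\to\mathbb Z_2^N$ whose relations are invariant under $S_N$ he associated a cube $\widehat{\Gamma}$ and a sphere $S_\Gamma$. His main computation, \cite[Theorem 5.3]{ban}, gives the quantum isometry groups $G^+$ of these spaces for three groups, namely $\mathbb Z_2^N$, its half-liberation $\mathbb Z_2^{\circ N}$, and $\mathbb Z_2^{*N}$. With $H_N^\Gamma=\widehat{\Gamma}\rtimes S_N$, he then made the following conjectures:
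\begin{enumerate}
\item For any $\Gamma$, both $G^+(\widehat{\Gamma})$ and $G^+(S_\Gamma)$ intersect $H_N^{[\infty]}$ in $H_N^\Gamma$.

\item For $\Gamma\neq\mathbb Z_2^N,\mathbb Z_2^{\circ N},\mathbb Z_2^{*N}$ one has $G^+(\widehat{\Gamma})=G^+(S_\Gamma)=H_N^\Gamma$.

\item The sphere $S^{N-1}_{\mathbb R,(k)}$ defined by $[a_1\ldots a_{k-2}b^2a_{k-2}\ldots a_1,c^2]=0$ has as quantum isometry group the easy quantum group $H_N^{\diamond k}$ of Raum and Weber \cite{rw3}.
\end{enumerate}

The cube half of (1) is essentially contained in \cite{rw1}, where Raum and Weber also ask for the full quantum groups $G^+(\widehat{\Gamma})$. Later, Rollier and Vaes \cite{rva} described the representation category of $G^+(\widehat{\Gamma})$ in terms of the quantum automorphism group of the Cayley graph of $\Gamma$. For a number of finite graphs, including the cubic distance-transitive ones, the latter quantum group was computed by Schmidt \cite{sch}. To our knowledge, (2) and (3) have remained open.

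We settle here all three conjectures. For the cubes we do not need the map $\Gamma\to\mathbb Z_2^N$, but only the absence of short relations. The following statement covers every group $\Gamma\neq\mathbb Z_2^N,\mathbb Z_2^{*N}$ considered in \cite{ban}.

\begin{theoremA}
Let $\Gamma\neq\mathbb Z_2^{*N}$ be a uniform reflection group of girth at least $5$.
\begin{enumerate}
\item If $N\neq3,4$, then $G^+(\widehat{\Gamma})=H_N^\Gamma$.

\item If $N=3,4$, this equality fails exactly when the relations of $\Gamma$ are preserved by an explicit transformation $\theta$. For both values of $N$ there are such groups, with $\Gamma\to\mathbb Z_2^N$ and with $H_N^\Gamma$ easy.

\item In all cases $C(G^+(\widehat{\Gamma}))=C(K_\Gamma)\rtimes\Gamma$, where $K_\Gamma$ is the finite group of automorphisms of the Cayley graph which fix the unit.
\end{enumerate}
\end{theoremA}

For the spheres the small values of $N$ cause no trouble:

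\begin{theoremB}
If $\mathbb Z_2^{*N}\to\Gamma\to\mathbb Z_2^N$ is uniform and $\Gamma\neq\mathbb Z_2^N,\mathbb Z_2^{\circ N}$, then $G^+(S_\Gamma)=H_N^\Gamma$.
\end{theoremB}

The third conjecture holds too, outside the degenerate case $N=2$:

\begin{theoremC}
For $N\geq3$ and $k\geq2$ we have $G^+(S^{N-1}_{\mathbb R,(k)})=H_N^{\diamond k}$.
\end{theoremC}

Most of the work goes into Theorem A. A shortest relation of $\Gamma$ prevents $G^+(\widehat{\Gamma})$ from acting transitively on the reduced words of a certain length. We show that any such failure of transitivity forces a large subalgebra of $C(G^+(\widehat{\Gamma}))$ to be commutative. Its spectrum is a vertex stabilizer in a discrete group of automorphisms of the $N$-regular tree, and we determine the groups which can appear.

This last step uses the classical commutator method for arc-transitive graphs, which grew out of Tutte's work \cite{tut}, see \cite{wei}. Its conclusion is known for $N=3$ from Djokovi\'c and Miller \cite{dmi}, and is close, for large $N$, to results of Burger and Mozes \cite{bmo}. We include a proof which covers all $N$. The idea that extra symmetries of the Cayley graph must produce extra quantum isometries comes from \cite{rva}.

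Section 1 contains the definitions and the proof of the first conjecture. Sections 2-3 deal with transitivity and with trees, and Theorems A, B, C are proved in sections 4, 5, 6.

\section{Reflection groups}

We fix $N\geq2$, and use the full versions of all $C^*$-algebras. Words are taken over the alphabet $\{1,\ldots,N\}$. A word is reduced if its consecutive letters are distinct, and $R_k$ denotes the set of reduced words of length $k$. We write $\bar w$ for the reverse of $w$, and use notations such as
$$g_w=g_{w_1}\ldots g_{w_k}\quad,\quad x_w=x_{w_1}\ldots x_{w_k}\quad,\quad u_{vw}=u_{v_1w_1}\ldots u_{v_kw_k}.$$

\begin{definition}
A reflection group is a group $\Gamma$ generated by distinct involutions $g_1,\ldots,g_N$. We call it:
\begin{enumerate}
\item Uniform, if every permutation of the generators extends to an automorphism.

\item Even, if it maps onto $\mathbb Z_2^N$, with generators sent to generators.
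\end{enumerate}
Its girth is the least length of a nonempty reduced word $w$ satisfying $g_w=1$.
\end{definition}

The groups in \cite{ban} are the even uniform ones. Among them is $\mathbb Z_2^{\circ N}$, defined by the relations $g_ag_bg_c=g_cg_bg_a$. In an even group, a reduced relation of length less than $6$ must be of the form $abab$. Thus every even uniform group $\Gamma\neq\mathbb Z_2^N$ has girth at least $6$.

The free sphere $S^{N-1}_{\mathbb R,+}$ corresponds to the universal $C^*$-algebra generated by self-adjoint elements $x_1,\ldots,x_N$ with $\sum_ax_a^2=1$. Following \cite{ban}, we consider these subspaces:

\begin{definition}
Let $\Gamma$ be a uniform reflection group.
\begin{enumerate}
\item The cube $\widehat{\Gamma}$ is given by $C(\widehat{\Gamma})=C^*(\Gamma)$, with $x_a=g_a/\sqrt{N}$.

\item For $\Gamma$ even, the sphere $S_\Gamma$ is defined by the relations $x_v=x_w$, for $v\sim w$. Here $v\sim w$ means that $w$ is a rearrangement of $v$, and that $g_v=g_w$.
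\end{enumerate}
\end{definition}

A quantum group $G\subset O_N^+$ acts on such a space $X$ when the elements $X_a=\sum_bu_{ab}\otimes x_b$ satisfy the defining relations of $X$. Imposing exactly these conditions on $C(O_N^+)$ produces the largest such quantum group, denoted $G^+(X)$. See \cite[Proposition 3.6]{ban}.

Let $V=\mathbb C^N$, and let $(e_w)$ be the standard basis of $V^{\otimes k}$, on which $G$ acts by $e_v\to\sum_wu_{vw}\otimes e_w$. If $G$ acts on $X$, the kernel of the map $V^{\otimes k}\to C(X)$, $e_w\to x_w$ is invariant. We use the standard facts that a subspace is invariant if and only if the orthogonal projection onto it is an intertwiner, and that the partial trace of an intertwiner over its last legs is an intertwiner.

The quantum group $H_N^+\subset O_N^+$ of \cite{bbc} is defined by the invariance of $span(e_{aa})$. This means that $u_{ab}u_{ac}=0$ for $b\neq c$, and by the antipode the same holds for the columns. The elements $p_{ab}=u_{ab}^2$ are then projections, which sum to $1$ on each row and column, and $p_{ab}u_{ab}=u_{ab}$. The subgroup $H_N^{[\infty]}$ is obtained by making the $p_{ab}$ central.

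For $\Gamma$ uniform, $H_N^\Gamma\subset H_N^{[\infty]}$ is the semidirect product from \cite{rw2}:
$$C(H_N^\Gamma)=C^*(\Gamma)\otimes C(S_N)\quad,\quad u_{ab}=g_a\otimes p_{ab}.$$
By \cite{rw2}, it is easy when the relations of $\Gamma$ are stable under all maps from the alphabet to itself. The first conjecture is quickly dealt with:

\begin{proposition}
For $\Gamma$ uniform we have $G^+(\widehat{\Gamma})\cap H_N^{[\infty]}=H_N^\Gamma$. If $\Gamma$ is also even, then $G^+(S_\Gamma)\cap H_N^{[\infty]}=H_N^\Gamma$.
\end{proposition}

\begin{proof}
Let $G\subset H_N^{[\infty]}$. The elements $\rho_a=\sum_bu_{ab}$ are self-adjoint unitaries, and $u_{ab}=\rho_ap_{ab}$. Thus $G\subset H_N^\Gamma$ holds exactly when the $\rho_a$ satisfy the relations of $\Gamma$. The central projections $p_\sigma=\prod_ap_{a\sigma(a)}$, with $\sigma\in S_N$, sum to $1$, and we have
$$X_w=\sum_\sigma\rho_wp_\sigma\otimes x_{\sigma(w)}.$$
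Hence a relation $g_w=1$ of the cube is preserved exactly when $\rho_w=1$. A relation $x_v=x_w$ of the sphere is preserved exactly when $\rho_v=\rho_w$, the monomials being nonzero because $\widehat{\Gamma}\subset S_\Gamma$. Finally, if $\Gamma$ is even and $g_w=1$, then $w\sim v$ for a word $v$ which is a product of squares of letters, and $\rho_v=1$. So the two sets of conditions are equivalent.
\end{proof}

Now let $G\subset H_N^+$ be arbitrary. We have $u_{vw}=0$, unless $v,w$ have their pairs of equal consecutive letters at the same positions. The elements $p_{vw}=u_{vw}u_{vw}^*$ satisfy
$$\sum_ap_{va,wb}=\sum_bp_{va,wb}=p_{vw}\quad,\quad p_{av,bw}=u_{ab}p_{vw}u_{ab}.$$
We say that $G$ has property $(C_j)$ if $p_{vw}$ commutes with all the $p_{ab}$, for all words $v,w$ of equal length at most $j$. Property $(C_0)$ always holds.

The quantum group $H_N^{\diamond k}\subset H_N^+$ is defined by the invariance of $span(e_{w\bar w}:|w|=k)$. Indeed, the projection onto this space is the map $T_{\pi_k}$ of \cite[Proposition 1.6]{ban}. In terms of coordinates, the condition is $u_{vw}u_{vz}^*=0$, for words of length $k$ with $w\neq z$.

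\begin{lemma}
Let $G\subset H_N^+$.
\begin{enumerate}
\item Assume $(C_j)$. For words of length at most $j+1$ we have $u_{vw}u_{vz}^*=0$ when $w\neq z$, and $u_{vw}$ is a partial isometry.

\item Assume $(C_j)$. If $v=v'aav''$ and $w=w'bbw''$ have length $j+1$, with $|v'|=|w'|$, then $p_{vw}=p_{v'a,w'b}\,p_{v'v'',w'w''}$. Thus $(C_{j+1})$ can be checked on reduced words.

\item We have $G\subset H_N^{\diamond k}$ if and only if $(C_{k-1})$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on the length we have $u_{av,bw}u_{av,cz}^*=\delta_{wz}u_{ab}p_{vw}u_{ac}$. This vanishes for $b\neq c$, because $p_{vw}$ commutes with $p_{ab}$. Next, from $\sum_zu_{vz}^*u_{vz}=1$ we obtain $u_{vw}=u_{vw}u_{vw}^*u_{vw}$.

(2) Put $U=u_{v'w'}$ and $P=p_{v''w''}$. Both $P$ and $U^*U=p_{\bar v'\bar w'}$ commute with $p_{ab}$, so
$$p_{vw}=Up_{ab}Pp_{ab}U^*=Up_{ab}PU^*=(Up_{ab}U^*)(UPU^*).$$

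(3) One implication is (1). Conversely, the relations of $H_N^{\diamond k}$ pass to shorter words, because $\sum_au_{va,wb}u_{va,zb}^*=u_{vw}u_{vz}^*$. For $|v|\leq k-1$ and $b\neq c$ they give $u_{ab}p_{vw}u_{ac}=0$, and so $p_{ab}p_{vw}p_{ac}=0$. Hence $p_{vw}$ commutes with each $p_{ab}$.
\end{proof}

\section{Invariant sets}

In this section $N\geq3$, and $S_N\subset G\subset H_N^+$ is an arbitrary intermediate quantum group.

\begin{definition}
A set $\Omega\subset R_k$ is invariant if $u_{vw}=0$ for all $v\in\Omega$ and $w\notin\Omega$. We call $G$ $k$-transitive if the only invariant subsets of $R_k$ are $\emptyset$ and $R_k$.
\end{definition}

The antipode maps $u_{vw}$ to $u_{wv}^*$, so the complement in $R_k$ of an invariant set is invariant. Since $S_N\subset G$, invariant sets are stable under $S_N$, and $G$ is $1$-transitive and $2$-transitive.

For the rest of the section we assume that, for some $r\geq1$, the quantum group $G$ is $(r+1)$-transitive but not $(r+2)$-transitive.

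\begin{proposition}
There is an invariant set $\Omega\subset R_{r+2}$, containing the alternating words $abab\ldots$, such that for each $m\in R_r$ the condition $amc\in\Omega$ defines a bijection
$$\phi_m:\{a\neq m_1\}\to\{c\neq m_r\}.$$
If we set $\phi_m(m_1)=m_r$, then for all $m,n\in R_r$ and all letters $a,b$ we have
$$p_{ab}u_{mn}=u_{mn}p_{\phi_m(a)\phi_n(b)}.$$
\end{proposition}

\begin{proof}
Take a nontrivial invariant set $\Omega\subset R_{r+2}$. By passing to the complement, we may assume that it contains the alternating words. For $v\in R_{r+1}$, let $d(v)$ be the number of letters $a$ with $va\in\Omega$. The element $u_{vw}p_{ab}=u_{va,wb}u_{ab}$ vanishes when exactly one of $va,wb$ lies in $\Omega$, and therefore
$$d(v)u_{vw}=\sum_{a:\,va\in\Omega}\ \sum_{b:\,wb\in\Omega}u_{vw}p_{ab}=d(w)u_{vw}.$$
So the level sets of $d$ are invariant, and $d$ is constant. For $v=1212\ldots$, the set of letters counted by $d(v)$ contains the alternating continuation, and is stable under the permutations of $\{3,\ldots,N\}$. Thus $d=1$ or $d=N-1$, and the latter would give $\Omega=R_{r+2}$. The same argument applies to extensions on the left, and we obtain the bijections $\phi_m$.

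We check now the formula. If $a=m_1$ and $b=n_1$, both sides equal $u_{mn}$. If exactly one of these equalities holds, both sides vanish. Otherwise, put $c=\phi_m(a)$ and $e=\phi_n(b)$. Since $amc\in\Omega$, we have $p_{ab'}u_{mn}p_{ce'}=0$ unless $b'ne'\in\Omega$. Hence
$$p_{ab}u_{mn}=\sum_{e'}p_{ab}u_{mn}p_{ce'}=p_{ab}u_{mn}p_{ce}=\sum_{b'}p_{ab'}u_{mn}p_{ce}=u_{mn}p_{ce},$$
as claimed.
\end{proof}

For $r=1$ each $\phi_m$ is the identity, and the formula says that $G\subset H_N^{[\infty]}$. In general it has the following consequence:

\begin{proposition}
The elements $p_{vw}$ are pairwise commuting projections.
\end{proposition}

\begin{proof}
Let $A$ be the commutant of the projections $p_{ab}$ in $C(G)$. By Proposition 2.2 and its adjoint, $u_{mn}Au_{mn}^*\subset A$ for $m,n\in R_r$. Starting from $1\in A$, we get $p_{vw}\in A$ for all reduced words whose length is a multiple of $r$. Summing over last letters gives the same for all reduced words. By Lemma 1.4, $(C_j)$ holds for every $j$, and the $p_{vw}$ are projections.

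We show by induction on $|v|$ that $p_{vw}$ commutes with every $f=p_{yz}$. Put $f'=u_{ab}fu_{ab}=p_{ay,bz}$. Since $f$ commutes with $p_{ab}$, we have $fu_{ab}=u_{ab}f'$ and $u_{ab}f=f'u_{ab}$. So if $p_{vw}$ commutes with $f'$, then $p_{av,bw}=u_{ab}p_{vw}u_{ab}$ commutes with $f$.
\end{proof}

Let $F=\mathbb Z_2^{*N}$, identified with the set of reduced words. Let $T$ be its Cayley tree, with root $o$, where the edge from $v$ to $va$ is labelled $a$. A $k$-arc is a path with $k$ edges and no backtracking, and it has a label in $R_k$. The group $F\rtimes S_N$ acts on $T$, by left translations and by permutations of the letters.

If $\kappa\in Aut(T)$ fixes $o$, its section at a letter $a$ is the automorphism $\kappa_a(v)=\kappa(a)^{-1}\kappa(av)$, with products taken in $F$. It fixes $o$ as well.

\begin{theorem}
The $C^*$-algebra $B$ generated by the $p_{vw}$ equals $C(K)$, for a closed group $K\supset S_N$ of automorphisms of $T$ fixing $o$. For $v,w$ reduced, $p_{vw}$ is the characteristic function of $\{\kappa:\kappa(v)=w\}$. Moreover:
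\begin{enumerate}
\item $K$ is stable under sections, so that $\Lambda=FK$ is a group.

\item $\Lambda$ is transitive on the $(r+1)$-arcs, and preserves the set of arcs with label in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma 1.4 (2), $B$ is generated by the $p_{vw}$ with $v,w$ reduced. The matrix $(p_{vw})_{v,w\in R_k}$ has row and column sums $1$, and $p_{va,wb}\leq p_{vw}$. So each character $\chi$ of $B$ is given by $\chi(p_{vw})=\delta_{w,\kappa(v)}$, for a unique automorphism $\kappa$ fixing $o$. This identifies the spectrum of $B$ with a compact set $K$ of such automorphisms, and $S_N\subset K$.

Lemma 1.4 (1) gives $\Delta(p_{vw})=\sum_zp_{vz}\otimes p_{zw}$. Thus $K$ is a closed subsemigroup of a compact group, and hence is a group.

(1) Let $\chi$ correspond to $\kappa$, and let $b=\kappa(a)$. Then $\chi'(f)=\chi(u_{ab}fu_{ab})$ is a character of $B$. Take $v$ reduced, and $w=\kappa_a(v)$. If $v$ does not start with $a$, then $\chi'(p_{vw})=\chi(p_{av,bw})=1$. If $v=av'$, then $w=b\kappa(v')$, and $\chi'(p_{vw})=\chi(p_{ab}p_{v'\kappa(v')}p_{ab})=1$. So $\chi'$ corresponds to $\kappa_a$. It follows that $KF\subset FK$, and $FK$ is a group.

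(2) We have $u_{vw}=0$ exactly when no element of $K$ maps $v$ to $w$. So the invariant sets are the unions of $K$-orbits. Now $F$ is transitive on vertices and preserves labels, and by (1) any element of $\Lambda$ changes the label of a given arc by an element of $K$. This gives both assertions.
\end{proof}

\section{Groups acting on trees}

We determine here the groups $\Lambda\supset F\rtimes S_N$ which can appear in Theorem 2.4. Put $q=N-1$. For a vertex $x$, let $Q(x)$ be the group of elements of $\Lambda$ which fix all the neighbors of $x$. Thus $K=Q(o)\rtimes S_N$.

Each end of an arc has $q$ neighbors outside the arc, which we call its outer neighbors. For an $r$-arc, $\Omega$ provides a bijection between the outer neighbors of the two ends, and this bijection commutes with the stabilizer of the arc. All stabilizers are taken pointwise.

\begin{lemma}
If $x_1,\ldots,x_r$ are consecutive vertices on an arc, then $\bigcap_iQ(x_i)=\{1\}$. In particular, $K$ is finite.
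\end{lemma}

\begin{proof}
Let $g$ be in the intersection, and let $x_{r+1}$ be any vertex extending the path. Then $g$ fixes the $r$-arc $x_1,\ldots,x_{r+1}$ and the outer neighbors of $x_1$, so $g\in Q(x_{r+1})$. Thus the hypothesis on $g$ is preserved when the path slides forward, and similarly when it slides backward.

Any vertex $z$ can be reached in this way. Indeed, let $x_j$ be the vertex of the path closest to $z$. If $j=r$, we slide forward to $z$. Otherwise we slide forward until $x_j$ is the first vertex, and then backward to $z$. Hence $g=1$.
\end{proof}

Assume now $r\geq2$. Let $(\ell_i)_{i\in\mathbb Z}$ be the line through $\ell_0=o$ whose edges are labelled alternately $1,2$. It is fixed by the group $S_{N-2}$ of permutations of $\{3,\ldots,N\}$. All its translations and reflections are induced by elements of $F\rtimes S_N$. We set
$$U_i=Q(\ell_{i+1})\cap\ldots\cap Q(\ell_{i+r-1}).$$
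Let $M$ be the unique minimal normal subgroup of $S_q$. It is $A_q$ for $q\geq5$, and it is elementary abelian and regular for $q=2,3,4$.

\begin{lemma}
The stabilizer of the arc $\ell_i,\ldots,\ell_{i+r}$ induces $S_q$ on the outer neighbors of each end, and $U_i$ acts there faithfully, as a nontrivial normal subgroup. Let $M_i\subset U_i$ correspond to $M$. If $1\leq j\leq r-1$, and if some $g\neq1$ in $M_0$ commutes with some $h\in M_j$ which moves $\ell_{j-1}$, then $2j\leq r$.
\end{lemma}

\begin{proof}
The stabilizer is transitive on the outer neighbors, and it contains $S_{N-2}$, which acts there as $S_{q-1}$. So it induces $S_q$. Its action on the neighbors of the interior vertices gives a morphism to $S_{q-1}^{r-1}$, with kernel $U_i$. Now $S_q$ is not a quotient of a subgroup of $S_{q-1}^{r-1}$, as one sees from derived lengths for $q\leq4$, and from composition factors for $q\geq5$. Thus $U_i\neq\{1\}$, and it acts faithfully by Lemma 3.1.

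In the last assertion, $g$ lies in $Q(x)$ for each of the $2j-1$ vertices of the arc
$$\ell_1,\ldots,\ell_{j-1},\ell_j,h\ell_{j-1},\ldots,h\ell_1.$$
Lemma 3.1 then gives $2j-1<r$.
\end{proof}

We will need two facts about a finite group $H$, for which we refer to \cite[Chapters 2 and 9]{isa}. Distinct nonabelian simple subnormal subgroups of $H$ commute. Also, each subnormal $p$-subgroup lies in the largest normal $p$-subgroup $O_p(H)$. Our convention is $[g,h]=g^{-1}h^{-1}gh$.

\begin{proposition}
We have $r\leq2$.
\end{proposition}

\begin{proof}
Assume $r\geq3$, and let $H$ be the stabilizer of $\ell_{r-1},\ell_r$. The groups $M_0,\ldots,M_{r-1}$ are subnormal in $H$. To see this, start with the normal subgroup $Q(\ell_{r-1})$ or $Q(\ell_r)$, and intersect it with the adjacent groups $Q(\ell_k)$, one at a time.

The groups $M_0,M_{r-1}$ are distinct, since only the first fixes $\ell_{r-2}$. By Lemma 3.2 they do not commute. This excludes $q\geq5$. So $M$ is a regular elementary abelian $p$-group, with $p=2$ or $p=3$, and $P=O_p(H)$ contains $M_0,\ldots,M_{r-1}$.

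(I) We first describe $P$. For $i\leq r-1$ and $j\geq r$, with $j-i\leq r+1$, let $P_{ij}$ be the subgroup of $P$ fixing $\ell_i,\ldots,\ell_j$.

If $j-i\leq r$, the stabilizer of this arc induces $S_q$ at each end, and so its normal $p$-subgroup $P_{ij}$ acts there through $M$. In particular, an element of $P_{ij}$ which fixes one outer neighbor of an end fixes all of them. Applying this to subarcs, we see that in all cases $P_{ij}\subset Q(\ell_k)$ for $i<k<j$.

By Lemma 3.1 we get $P_{ij}=\{1\}$ when $j-i=r+1$. When $j-i\leq r$ we have $P_{ij}=M_iP_{i-1,j}$, because $M_i$ is regular on the outer neighbors of $\ell_i$. Therefore
$$P_{ij}=M_iM_{i-1}\ldots M_{j-r}\quad,\quad P=M_{r-1}\ldots M_0\quad,\quad |P|=q^r.$$

For $1\leq k\leq r-1$, both $M_0$ and $M_k$ fix $\ell_k,\ldots,\ell_r$, and at each of these vertices one of the two groups fixes all the neighbors. Hence
$$[M_0,M_k]\subset P_{k-1,r+1}=M_{k-1}\ldots M_1.$$

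(II) Let $t\geq1$ be minimal with $[M_0,M_t]\neq\{1\}$. Then $M_i,M_j$ commute for $|i-j|<t$. We have $2\leq t\leq r-1$, and Lemma 3.2 gives $2(t-1)\leq r$. Choose $g\in M_0$ and $h\in M_t$ with $z=[g,h]\neq1$, and write
$$z=z_j\ldots z_i\quad,\quad z_k\in M_k\quad,\quad z_i,z_j\neq1\quad,\quad1\leq i\leq j\leq t-1.$$

If $q=3$, the transposition $(34)$ inverts each $M_k$, and so $[g^{-1},h^{-1}]=z^{-1}$. But $z$ commutes with $g,h$, so $[g^{-1},h^{-1}]=z$. This is impossible in a $3$-group. Thus $p=2$.

We claim that $i\geq r-t$. Assume $i+t\leq r-1$, and let $f\in M_{i+t}$. By (I) we have $f^{-1}gf=yg$, with $y\in M_{i+t-1}\ldots M_1$. Both $f$ and $y$ commute with $h$, so $f^{-1}zf=[yg,h]=z$. Since $f$ commutes with $z_{i+1},\ldots,z_j$, it commutes with $z_i$. Now $S_{N-2}$ normalizes $M_{i+t}$, and is transitive on $M_i\setminus\{1\}$. Hence $[M_i,M_{i+t}]=\{1\}$, against the choice of $t$.

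By reflecting the line we also get $t-j\geq r-t$. Adding the two inequalities gives $3t\geq2r$. Together with $2t\leq r+2$, this leaves
$$(r,t)=(3,2),\ (4,3),\ (6,4).$$

(III) Assume $(r,t)=(6,4)$. Take involutions $g\in M_0$ and $h\in M_5$, and write $y=(gh)^2=y_4y_3y_2y_1$, with $y_k\in M_k$. The factors commute, so $y^2=1$. Since $g$ inverts $y$, it commutes with $y$, and hence with $y_4$. Lemma 3.2 forces $y_4=1$, and so $hgh=gy\in Q(\ell_4)$. Thus $hgh$ lies in $Q(x)$ for the six consecutive vertices $h\ell_1,\ldots,h\ell_4,\ell_5,\ell_4$. This contradicts Lemma 3.1.

(IV) In the two remaining cases $t=r-1$. The group $H\cap(F\rtimes S_N)$ is a copy of $S_q$, acting faithfully on the outer neighbors of both $\ell_{r-1}$ and $\ell_r$. Let $\tau$ be an involution in its minimal normal subgroup.

We claim that $\tau\in P$. By (I), $P$ is transitive on the $q^r$ arcs of length $r+1$ which end with $\ell_{r-1},\ell_r$. So $H/P$ is a quotient of the stabilizer of such an arc, and this stabilizer embeds in $S_{q-1}^r$ by Lemma 3.1. For $q=2$ we get $H=P$. For $q=4$ we get $\tau\in S_4''\subset H''\subset P$.

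Write $\tau=hyg$, with $h\in M_{r-1}$, $y\in M_{r-2}\ldots M_1$ and $g\in M_0$. Since $\tau$ belongs neither to $Q(\ell_{r-1})$ nor to $Q(\ell_r)$, we have $h,g\neq1$. Since $t=r-1$, the element $y$ is central in $P$, and $y^2=1$. So $\tau^2=1$ gives $gh=hg$, which contradicts Lemma 3.2.
\end{proof}

The value $r=2$ does occur. Let $N\in\{3,4\}$, and identify the alphabet with the field $\mathbb F_N$. Consider the complete bipartite graph on two copies of $\mathbb F_N$, where the edge $(y,y')$ is labelled $y+y'$. Words correspond to walks $y_0=0,y_1,y_2,\ldots$ in this graph, by
$$w_i=y_{i-1}+y_i,$$
and $T$ is the universal cover of the graph.

\begin{definition}
For $N=3,4$ we let $\widetilde{K}\simeq S_N\times S_{N-1}$ act on words, and so on $T$, by applying one permutation of $\mathbb F_N$ to $y_1,y_3,\ldots$, and another one, fixing $0$, to $y_0,y_2,\ldots$ Given a generator $\omega$ of $\mathbb F_N^\times$, we define $\theta\in\widetilde{K}$ by
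$$\theta(y_1,y_2,y_3,y_4,\ldots)=(y_1,\omega y_2,y_3,\omega y_4,\ldots).$$
\end{definition}

\begin{theorem}
Either $r=1$ and $K=S_N$, or $r=2$, $N\in\{3,4\}$ and $\theta\in K\subset\widetilde{K}$.
\end{theorem}

\begin{proof}
For $r=1$, Lemma 3.1 gives $Q(o)=\{1\}$. Assume $r=2$. Then $Q(o)=U_{-1}$, and $S_N$ acts by conjugation on its characteristic subgroup $M_{-1}\simeq M$.

Let $N\geq5$. The subgroup $A_q$ fixing the letter $1$ acts in the natural way on the outer neighbors of the vertex $1$, so it does not centralize $M_{-1}$. Hence the simple group $A_N$ embeds in $Aut(M)$. This is impossible, because $|Aut(M)|\leq2\cdot q!<N!/2$.

So $N\in\{3,4\}$. The permutation $\phi_{ab}$ exchanges $a$ and $b$, because $baba\in\Omega$. Put
$$\Sigma=\{w\in R_4:w_1-w_2+w_3-w_4=0\}.$$
For $N=3$ we must have $\phi_{ab}=(ab)$. Thus $\Omega$ consists of the words of types $baba$ and $cabc$, and $\Omega=R_4\setminus\Sigma$.

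For $N=4$, a generator of $M_{-1}$ permutes the labels of the outward edges at each neighbor $a$ of $o$ by a $3$-cycle $\mu_a$, and $\mu_b=\phi_{ab}\mu_a\phi_{ab}^{-1}$. If we had $\phi_{ab}=(ab)$ for one pair, and so for all pairs, then $\mu_1$ would commute with $(31)(23)(12)=(23)$. Thus $\phi_{ab}=(ab)(cd)$, and $\Omega=\Sigma$.

In both cases $\Lambda$ is contained in the group $\widetilde{\Lambda}$ of all automorphisms of $T$ which preserve the set of arcs with label in $\Sigma$. These are the $4$-arcs which project to closed walks in the bipartite graph, so $\widetilde{K}\subset\widetilde{\Lambda}$. By Lemma 3.1, applied to $\widetilde{\Lambda}$, the stabilizer of $o$ in $\widetilde{\Lambda}$ has order at most $N!(N-1)!$. So this stabilizer is $\widetilde{K}$.

We conclude that $K\subset\widetilde{K}$, and $Q(o)\subset\{1\}\times S_{N-1}$. The only subgroup of order $q$ of this last group is $\langle\theta\rangle$, and so $\langle\theta\rangle=M_{-1}\subset K$.
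\end{proof}

We record a consequence, which needs no easiness assumption:

\begin{theorem}
Let $N\geq5$ and $S_N\subset G\subset H_N^+$. Then either $G\subset H_N^{[\infty]}$, or $G$ is $k$-transitive for every $k$.
\end{theorem}

\begin{proof}
If transitivity first fails at length $r+2$, then $r=1$ by Theorem 3.5, and the $p_{ab}$ are central by Proposition 2.2.
\end{proof}

\section{Noncommutative cubes}

To apply the above results to $G^+(\widehat{\Gamma})$, we must find a nontrivial invariant set. We write $|\gamma|$ for the word length of $\gamma\in\Gamma$.

\begin{proposition}
Let $\Gamma$ be uniform, of finite girth $L\geq5$, and let $G=G^+(\widehat{\Gamma})$. Then $S_N\subset G\subset H_N^+$. If $N\geq3$, then $G$ is not $k$-transitive for $k=\lceil L/2\rceil+1$.
\end{proposition}

\begin{proof}
Uniformity gives $S_N\subset G$. The relation $g_a^2=1$ gives $\sum_{b\neq c}u_{ab}u_{ac}\otimes g_bg_c=0$. Since $L\geq5$, the elements $g_bg_c$ appearing here are distinct, and so $G\subset H_N^+$. Assume now $N\geq3$, and consider the set
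$$\Omega=\{v\in R_k:|g_v|\leq L-k\}.$$
It is nonempty, because it contains the beginning of any shortest relation.

(I) We prove that $\Omega$ is invariant. Let $v\in\Omega$ and $w\in R_k\setminus\Omega$. Write $g_v=g_y$ with $|y|\leq L-k$, apply the coaction to this equality, and take the coefficient of $g_w$. We obtain
$$\sum_{z\in R_k,\ g_z=g_w}u_{vz}=0.$$
Multiply by $p_{v_1w_1}$ on the left and by $p_{v_kw_k}$ on the right. Only the words $z$ having the same first and last letters as $w$ remain. The middle parts of $z,w$ are then reduced words of length $k-2<L/2$ with the same value in $\Gamma$, so $z=w$. Thus $u_{vw}=0$.

It remains to derive a contradiction from $\Omega=R_k$.

(II) Let $L=2n+1$, so that $k=n+2$. Take $v\in R_{n+1}$, and letters $a\neq b$ with $va,vb$ reduced. Then $g_v=g_{ya}=g_{zb}$, for some words $y,z$ of length at most $n-1$. The girth forces $|g_v|\geq n$. So $ya,zb$ are distinct reduced words of length $n$ with the same value, which is impossible.

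(III) Let $L=2n$, so that $k=n+1$. Every word can be shortened, two letters at a time and without changing its value, to a reduced word of length at most $n$. Hence $\Gamma$ is finite, all relations have even length, and the elements of even length form a subgroup $\Gamma^+$.

Let $b_1,\ldots,b_q$ be any ordering of $2,\ldots,N$, and let $\sigma$ be the cycle $(b_1\ldots b_q)$. Suppose that $\sigma$ fixes $\gamma\in\Gamma^+$. One of $\gamma,g_1\gamma$ has length less than $n$. It is represented by a unique shortest word, which must be fixed by $\sigma$, and so it equals $1$ or $g_1$. Thus $\gamma=1$.

It follows that $\delta\to\delta^{-1}\sigma(\delta)$ is injective on $\Gamma^+$, and hence bijective. Therefore $\gamma\sigma(\gamma)\ldots\sigma^{q-1}(\gamma)=1$ for all $\gamma\in\Gamma^+$. With $\gamma=g_1g_{b_1}$ this reads
$$(g_1g_{b_1})(g_1g_{b_2})\ldots(g_1g_{b_q})=1.$$
By exchanging $b_1,b_2$ we see that the generators $g_1g_b$ of $\Gamma^+$ commute. In particular $g_2g_1g_3=g_3g_1g_2$, and $n=3$. So $\Gamma^+$ consists of $1$ and of the $N^2-N$ distinct elements $g_ag_b$, with $a\neq b$.

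Write $(g_1g_2)^2=g_ag_b$. The transposition $(12)$ inverts this element, so it exchanges $a,b$. The only possibility is $(g_1g_2)^2=g_2g_1$. Thus $\Gamma^+$ is an elementary abelian $3$-group, of order $N^2-N+1>3$. But $4(N^2-N+1)=(2N-1)^2+3$ is never divisible by $9$, and we have a contradiction.
\end{proof}

Let $\mathcal R$ be the kernel of $F\to\Gamma$, viewed as a set of reduced words. Let $K_\Gamma$ be the group of automorphisms of the unlabelled Cayley graph of $\Gamma$ which fix the unit. We lift these automorphisms to $T$, so that $S_N\subset K_\Gamma\subset Aut(T)$.

\begin{theorem}
Let $\Gamma\neq\mathbb Z_2^{*N}$ be uniform, of girth at least $5$. Then
$$C(G^+(\widehat{\Gamma}))=C(K_\Gamma)\rtimes\Gamma,$$
where $g_a$ acts on $K_\Gamma$ by $\kappa\to\kappa_a$. Moreover:
\begin{enumerate}
\item If $N\in\{3,4\}$ and $\theta(\mathcal R)=\mathcal R$, then $G^+(\widehat{\Gamma})\neq H_N^\Gamma$. The index $[K_\Gamma:S_N]$ is $2$ for $N=3$, and is $3$ or $6$ for $N=4$.

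\item In all other cases, $K_\Gamma=S_N$ and $G^+(\widehat{\Gamma})=H_N^\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=G^+(\widehat{\Gamma})\subset H_N^+$. For $N=2$ we have $p_{11}=p_{22}=1-p_{12}=1-p_{21}$, so these projections are central, and Proposition 1.3 applies. The Cayley graph is a cycle, so $K_\Gamma=S_2$.

Let $N\geq3$. By Proposition 4.1, transitivity first fails at some length $r+2$, and we have the finite group $K$ of Theorem 2.4.

(I) We prove that $K\subset K_\Gamma$. For $v\in\mathcal R$, applying the coaction to $g_v=1$ gives $\sum_wu_{vw}=1$, where $w$ runs over the words in $\mathcal R$ of length $|v|$. Multiplying by the adjoint and using Lemma 1.4 (1), we get $\sum_wp_{vw}=1$. So $K$ preserves $\mathcal R$. Since $K$ is stable under sections, it preserves the set of all arcs with label in $\mathcal R$. Hence it acts on the Cayley graph.

(II) Conversely, given $\kappa\in K_\Gamma$, define operators on $l^2(\Gamma)$ by
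$$\pi_\kappa(u_{ab})\delta_\gamma=\begin{cases}\delta_{\gamma g_a}&{\rm if}\ \kappa(\gamma g_a)=\kappa(\gamma)g_b,\\0&{\rm otherwise}.\end{cases}$$
These are self-adjoint, and satisfy the relations of $H_N^+$. The element $\sum_b\pi_\kappa(u_{ab})\otimes g_b$ acts on $\mathbb C\Gamma\otimes\mathbb C\Gamma$ by
$$\delta_\gamma\otimes\kappa(\gamma)^{-1}\eta\ \to\ \delta_{\gamma g_a}\otimes\kappa(\gamma g_a)^{-1}\eta.$$
These elements satisfy the relations of $\Gamma$, so $\pi_\kappa$ is a representation of $C(G)$. We have $\pi_\kappa(p_{vw})\delta_1=\delta_{w,\kappa(v)}\delta_1$. Thus $\kappa$ comes from a character of $B$, and $K=K_\Gamma$.

(III) By applying the trivial character of $\Gamma$ to the coaction, we see that the elements $\rho_a=\sum_bu_{ab}$ define a unitary representation $\rho$ of $\Gamma$. For $f\in B=C(K)$, the element $\rho_af\rho_a=\sum_bu_{ab}fu_{ab}$ is the function $\kappa\to f(\kappa_a)$, by the proof of Theorem 2.4. Since $u_{ab}=p_{ab}\rho_a$, the algebraic crossed product maps onto the $*$-algebra generated by the $u_{ab}$. This map is injective, because
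$$\Big\langle\pi_\kappa\Big(\sum_\gamma f_\gamma\rho_\gamma\Big)\delta_\eta,\delta_1\Big\rangle=f_\eta(\kappa).$$
Taking enveloping $C^*$-algebras gives the first assertion.

(IV) If $r=1$, then $K=S_N$ and $G\subset H_N^{[\infty]}$, so $G=H_N^\Gamma$ by Proposition 1.3. If $r=2$, Theorem 3.5 gives $N\in\{3,4\}$, $\theta\in K$, and the values of the index. In this case $\theta(\mathcal R)=\mathcal R$ by (I). Also $G\neq H_N^\Gamma$, because for $H_N^\Gamma$ the algebra $B$ is $C(S_N)$.

It remains to show that $\theta(\mathcal R)=\mathcal R$ implies $\theta\in K_\Gamma$, and hence $r=2$. The coordinates in Definition 3.4 satisfy $y_{i+1}(av)=y_i(v)+(-1)^ia$. So the section $\theta_a$ fixes the even coordinates, and applies $\sigma_a(y)=\omega(y-a)+a$ to the odd ones. On the other hand, $\sigma_a$, acting as a permutation of the letters, multiplies the even coordinates by $\omega$, and applies $\sigma_a$ to the odd ones. Thus $\theta_a=\sigma_a\theta^{-1}$.

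The group $\langle S_N,\theta\rangle$ is therefore stable under sections. If $\theta$ preserves $\mathcal R$, then so does this group, and as in (I) it acts on the Cayley graph.
\end{proof}

The exceptional case occurs even under the strongest assumptions made in \cite{ban}, \cite{rw1}. The following result completes the proof of Theorem A.

\begin{proposition}
For $N=3$ and for $N=4$ there is an even uniform group $\Gamma\neq\mathbb Z_2^N,\mathbb Z_2^{\circ N},\mathbb Z_2^{*N}$ such that $H_N^\Gamma$ is easy, and $G^+(\widehat{\Gamma})\neq H_N^\Gamma$.
\end{proposition}

\begin{proof}
The group $\widetilde{\Lambda}=F\widetilde{K}$ from the proof of Theorem 3.5 contains $F$ with finite index. So it has a normal subgroup $F_0$ of finite index, contained in the kernel of $F\to\mathbb Z_2^N$. This group $F_0$ is free.

Each non-injective map of the alphabet induces an endomorphism of $F$. Its kernel contains an element $g_ag_b$ of infinite order, and so meets $F_0$ nontrivially. Consider all these intersections, together with their conjugates in $\widetilde{\Lambda}$. They form a finite family of nontrivial normal subgroups of $F_0$. Two nontrivial normal subgroups of a free group always intersect nontrivially, so the intersection $\mathcal R$ of the family is nontrivial.

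Since $\mathcal R$ is normal in $\widetilde{\Lambda}$, for $\kappa\in\widetilde{K}$ and $v\in\mathcal R$ we have $\kappa(v)=(\kappa v\kappa^{-1})(o)\in\mathcal R$. So $\Gamma=F/\mathcal R$ is even and uniform, and $\theta(\mathcal R)=\mathcal R$. Non-injective maps of the alphabet kill $\mathcal R$, and so $H_N^\Gamma$ is easy. The map which only replaces $3$ by $2$ shows that $g_1g_2$ has infinite order, so $\Gamma\neq\mathbb Z_2^N$.

Theorem 4.2 now gives $G^+(\widehat{\Gamma})\neq H_N^\Gamma$. Finally $\Gamma\neq\mathbb Z_2^{\circ N}$, because for that group the equality holds, by \cite[Theorem 3.7]{ban}.
\end{proof}

There are also small explicit examples, if easiness is not required. Put $\bar y=y$ in $\mathbb F_3$, and $\bar y=y^2$ in $\mathbb F_4$. Take two copies of $\mathbb F_N^2$, and join $(y,z)$ in the first copy to $(y',z')$ in the second, by an edge labelled $y+y'$, whenever
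$$z+z'=y\bar y'.$$
This bipartite graph is connected and has no $4$-cycles. It is invariant under $(z,z')\to(z+c,z'-c)$. After adjusting $z,z'$, it is also invariant under the exchange of the two sides, under conjugation, and under affine maps applied separately to $y$ and to $y'$. So it is the Cayley graph of a uniform group of order $2N^2$, with $\theta(\mathcal R)=\mathcal R$.

For $N=3$ this is the Pappus graph. For $N=4$, all the walks $abab$ with $a\neq b$ lead from $(0,0)$ to $(0,1)$. We obtain the even group of order $32$ generated by four anticommuting symmetries.

\section{Noncommutative spheres}

In this section $\Gamma\neq\mathbb Z_2^N$ is even and uniform, and $G=G^+(S_\Gamma)$. We have a morphism
$$C(S_\Gamma)\to C(S^{N-1}_\mathbb R)\otimes C^*(\Gamma)\quad,\quad x_a\to t_a\otimes g_a,$$
where the $t_a$ are the usual coordinates. Distinct commutative monomials of the same degree are linearly independent on the sphere. So the elements $x_w$, with $w$ running over representatives of the $\sim$-classes of words of a given length, are linearly independent. Hence the projection $E\in End(V^{\otimes3})$ which averages over each class is an intertwiner of $G$.

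\begin{lemma}
If $G\subset H_N^+$, then $G=H_N^\Gamma$.
\end{lemma}

\begin{proof}
Since $aab\sim baa$, the squares $x_a^2$ are central, and we have
$$0=[X_a^2,X_b]=\sum_{c,d}[p_{ac},u_{bd}]\otimes x_c^2x_d.$$
The elements $x_c^2x_d$ are linearly independent, so $G\subset H_N^{[\infty]}$, and Proposition 1.3 applies.
\end{proof}

The classes of words of length $3$ involving at most two letters are $\{aaa\}$, $\{aba\}$ and $\{aab,baa\}$. For $N\geq3$ the other classes all have the same size, namely the order of the stabilizer $C\subset S_3$ of $g_1g_2g_3$. Since $\Gamma$ is not abelian, $C$ contains neither $(12)$ nor $(23)$. There are thus two cases.

\begin{proposition}
If $\Gamma$ is not a quotient of $\mathbb Z_2^{\circ N}$, then $G\subset H_N^+$.
\end{proposition}

\begin{proof}
Here $N\geq3$ and $|C|\in\{1,3\}$. Two words in the same class having the same last letter are equal, so the partial trace of $E$ over the last leg is diagonal. Its eigenvalues on $e_{aa}$, and on $e_{ab}$ with $a\neq b$, are respectively
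$$\frac{3}{2}+\frac{N-2}{2}\quad,\quad\frac{3}{2}+\frac{N-2}{|C|}.$$
These are different, and so $span(e_{aa})$ is invariant.
\end{proof}

In the second case we use antidiagonal $2\times2$ matrices, in the manner of Bichon and Dubois-Violette \cite{bdu}.

\begin{proposition}
If $\Gamma$ is a proper quotient of $\mathbb Z_2^{\circ N}$, then $G\subset H_N^+$.
\end{proposition}

\begin{proof}
Here $2E-1$ is the map $e_{abc}\to e_{cba}$. So the coordinates $u_\alpha$ of $G$, indexed by pairs $\alpha$ of letters, satisfy $u_\alpha u_\beta u_\gamma=u_\gamma u_\beta u_\alpha$. The products $u_\alpha u_\beta$ therefore generate a commutative $C^*$-algebra. Let $\chi$ be a character of this algebra. We must prove that $\chi(u_{ia}u_{ib})=0$ for $a\neq b$.

The matrix $Z_{\alpha\beta}=\chi(u_\alpha u_\beta)$ is positive, and satisfies $Z_{\alpha\beta}Z_{\gamma\delta}=Z_{\gamma\beta}Z_{\alpha\delta}$, so it has rank one. Thus $\chi(u_{ia}u_{jb})=U_{ia}\bar U_{jb}$ for a scalar matrix $U$, which is unitary because $u$ is orthogonal.

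The subgroup $\Gamma^+$ of elements of even length is a quotient of the lattice $\{n\in\mathbb Z^N:\sum_an_a=0\}$, via $e_a-e_b\to g_ag_b$. The kernel is stable under $S_N$, and is nonzero because $\Gamma\neq\mathbb Z_2^{\circ N}$. Subtracting from a nonzero vector in the kernel its image under a suitable transposition, we find $m\geq1$ with $(g_ig_j)^m=1$. This holds for all $i,j$ by uniformity, and so
$$(x_ix_j)^m=(x_jx_i)^m.$$

Let $\psi$ be a character of $\Gamma^+$, and put $d_a=\psi(g_ag_1)$, so that $\psi(g_ag_b)=d_a\bar d_b$. For each $t\in S^{N-1}_\mathbb R$ we have a representation of $C(S_\Gamma)$, given by
$$x_a\to t_a\begin{pmatrix}0&d_a\\ \bar d_a&0\end{pmatrix}.$$
Apply $\chi$, tensored with the upper left entry of this representation, to the equality $(X_iX_j)^m=(X_jX_i)^m$. With $\lambda_i=\sum_aU_{ia}d_at_a$, we obtain
$$(\lambda_i\bar\lambda_j)^m=(\lambda_j\bar\lambda_i)^m.$$
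By homogeneity this is an identity in $\mathbb C[t_1,\ldots,t_N]$. For $j\neq i$ the linear forms $\lambda_i,\lambda_j$ are not proportional, so by unique factorization $\lambda_i$ is proportional to $\bar\lambda_i$. Hence
$$U_{ia}\bar U_{ib}\,\psi(g_ag_b)\in\mathbb R$$
for every $\psi$. For $a\neq b$ we have $(g_ag_b)^2\neq1$, so there is a character with $\psi(g_ag_b)\notin\mathbb R$. Comparing with $\psi=1$ gives $U_{ia}\bar U_{ib}=0$.
\end{proof}

We can now state Theorem B together with the two known cases:

\begin{theorem}
For any even uniform reflection group $\Gamma$ we have
$$G^+(S_\Gamma)=\begin{cases}O_N&{\rm if}\ \Gamma=\mathbb Z_2^N,\\ O_N^*&{\rm if}\ \Gamma=\mathbb Z_2^{\circ N},\\ H_N^\Gamma&{\rm otherwise}.\end{cases}$$
\end{theorem}

\begin{proof}
The first two spheres are the classical and the half-liberated one, and the result for them is in \cite{bgo} and \cite[Proposition 5.2]{ban}. The last case follows from Lemma 5.1 and Propositions 5.2 and 5.3.
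\end{proof}

\section{The higher spheres}

For $k\geq2$, the sphere $S^{N-1}_{\mathbb R,(k)}\subset S^{N-1}_{\mathbb R,+}$ of \cite{ban} is defined by the relations
$$[x_wx_w^*,x_c^2]=0,$$
for all words $w$ of length $k-1$ and all letters $c$. By summing over the last letter of $w$, these relations hold for shorter words too. For $N=2$ the elements $x_1^2=1-x_2^2$ are central, so the relations are empty and the quantum isometry group is $O_2^+$. We assume from now on $N\geq3$, and put $G=G^+(S^{N-1}_{\mathbb R,(k)})$.

We will test the relations on weighted trees. A weighting of $T$ assigns a number $s_e\geq0$ to each edge, with sum $1$ around each vertex. Weights can be prescribed freely on the edges meeting a finite subtree, subject to the sum conditions at its vertices, because they can then be extended outward. Each weighting gives self-adjoint operators on $l^2(F)$, with $\sum_ax_a^2=1$:
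$$x_a\delta_v=\sqrt{s_{\{v,va\}}}\,\delta_{va}.$$
All the $x_wx_w^*$ are diagonal, so this is a representation of $C(S^{N-1}_{\mathbb R,(k)})$. Let $s(w)$ be the product of the weights along the walk from $o$ with label $w$, counted with multiplicities. Then $x_w^*\delta_o=\sqrt{s(w)}\,\delta_{g_w}$, where $g_w\in F$ is the endpoint of the walk.

\begin{proposition}
We have $G\subset H_N^+$.
\end{proposition}

\begin{proof}
Let $W\subset V^{\otimes2}$ be the orthogonal complement of the fixed vector $\sum_ae_{aa}$, and put $D=W\cap span(e_{aa})$. The kernel $J$ of the map $e_w\to x_w$, restricted to $W\otimes W$, is invariant. We claim that $J$ is the space of antisymmetric tensors in $D\otimes D$.

This claim suffices. Indeed, the partial trace over the last two legs of the projection onto $J$ is then $(N-2)/2$ times the projection onto $D$. So $D$ is invariant, and so is $span(e_{aa})$.

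The antisymmetric tensors lie in $J$, since the $x_a^2$ commute. Conversely, let $\zeta=\sum_w\zeta_we_w\in J$. For every $\gamma\in F$ and every weighting we have
$$\sum_{w:\,g_w=\gamma}\zeta_w\sqrt{s(w)}=0.$$
We consider the three possible lengths of $\gamma$.

(1) If $|\gamma|=4$ there is a single term, so $\zeta_w=0$ for $w$ reduced.

(2) Let $\gamma=ab$. The words involved are $ccab$ and $abcc$, with $c$ arbitrary, and $accb$ with $c\neq a,b$. Give weights $s,s'>0$, with $s+s'<1$, to the two edges of the path $o,a,ab$. After division by $\sqrt{ss'}$, the equation is linear in the weights of the edges meeting this path. By moving weight between edges off the path at the same vertex, we find constants $\lambda,\mu,\nu$ with
$$\zeta_{ccab}=\lambda\ (c\neq a)\quad,\quad\zeta_{accb}=\mu\ (c\neq a,b)\quad,\quad\zeta_{abcc}=\nu\ (c\neq b).$$
From $\zeta\in W\otimes W$ we get $\zeta_{aaab}=-(N-1)\lambda$ and $\zeta_{abbb}=-(N-1)\nu$. The equation becomes
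$$\lambda(1-Ns)+\mu(1-s-s')+\nu(1-Ns')=0.$$
Thus $\mu=-N\lambda=-N\nu$ and $\lambda+\mu+\nu=0$. Since $N\geq3$, all these coefficients vanish.

(3) Let $\gamma=1$. The words involved are $ccdd$, and $abba$ with $a\neq b$. Moving weight at the vertex $a$ shows that $\zeta_{abba}=\mu_a$ does not depend on $b$. In terms of the weights $s_1,\ldots,s_N$ at the root, the equation is
$$\sum_{c,d}\zeta_{ccdd}s_cs_d+\sum_{c\neq d}\mu_cs_cs_d=0.$$
This quadratic form vanishes on the simplex, and hence everywhere. So $\zeta_{cccc}=0$, and $\zeta_{ccdd}+\zeta_{ddcc}=-\mu_c-\mu_d$ for $c\neq d$. Summing over $d\neq c$, and using $\zeta\in W\otimes W$, we obtain $(N-2)\mu_c+\sum_d\mu_d=0$ for every $c$. Hence all the $\mu_c$ vanish, and $\zeta$ is an antisymmetric element of $D\otimes D$.
\end{proof}

We can now prove Theorem C:

\begin{theorem}
For $N\geq3$ and $k\geq2$ we have $G^+(S^{N-1}_{\mathbb R,(k)})=H_N^{\diamond k}$.
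\end{theorem}

\begin{proof}
For a subgroup of $H_N^+$ with property $(C_{j-1})$, and for $|v|=j$, Lemma 1.4 (1) gives
$$X_vX_v^*=\sum_wp_{vw}\otimes x_wx_w^*\quad,\quad X_c^2=\sum_dp_{cd}\otimes x_d^2.$$
For $H_N^{\diamond k}$ and $j=k-1$ these two elements commute, by Lemma 1.4 (3) and by the relations of the sphere. So $H_N^{\diamond k}\subset G$.

Conversely, $G\subset H_N^+$ by Proposition 6.1, and we prove $(C_j)$ for $1\leq j\leq k-1$ by induction. Assume $(C_{j-1})$, and let $v\in R_j$. In a weighted tree representation the second legs above are diagonal. Evaluating at $\delta_o$, we see that the following two elements commute:
$$Y=\sum_{w\in R_j}s(w)p_{vw}\quad,\quad Z=\sum_ds(d)p_{cd}.$$
Choose the weights at the root to be positive and distinct. Then each $p_{cd}$ is a polynomial in $Z$, and so commutes with $Y$. For $j=1$, each $p_{vw}$ is likewise a polynomial in $Y$, and we obtain $(C_1)$.

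For $j\geq2$, fix $w\in R_j$. At each interior vertex of the path from $o$ to $w$, put all the remaining weight on the next edge of the path. The weights along the path alternate between $s(w_1)$ and $1-s(w_1)$, so $s(w)>0$. On the other hand $s(z)=0$, for all other $z\in R_j$ starting with $w_1$. Therefore
$$p_{v_1w_1}Y=s(w)p_{vw}.$$
Both factors on the left commute with every $p_{cd}$, and hence so does $p_{vw}$. By Lemma 1.4 (2) we get $(C_j)$. Thus $(C_{k-1})$ holds, and $G\subset H_N^{\diamond k}$ by Lemma 1.4 (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ban}T. Banica, A duality principle for noncommutative cubes and spheres, {\em J. Noncommut. Geom.} {\bf 10} (2016), 1043--1081. Statement numbers refer to arXiv:1502.05315.

\bibitem{bbc}T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group, {\em J. Ramanujan Math. Soc.} {\bf 22} (2007), 345--384.

\bibitem{bgo}T. Banica and D. Goswami, Quantum isometries and noncommutative spheres, {\em Comm. Math. Phys.} {\bf 298} (2010), 343--356.

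\bibitem{bsk}T. Banica and A. Skalski, Quantum isometry groups of duals of free powers of cyclic groups, {\em Int. Math. Res. Not.} (2012), 2094--2122.

\bibitem{bsp}T. Banica and R. Speicher, Liberation of orthogonal Lie groups, {\em Adv. Math.} {\bf 222} (2009), 1461--1501.

\bibitem{bhs}J. Bhowmick and A. Skalski, Quantum isometry groups of noncommutative manifolds associated to group $C^*$-algebras, {\em J. Geom. Phys.} {\bf 60} (2010), 1474--1489.

\bibitem{bdu}J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, {\em Pacific J. Math.} {\bf 263} (2013), 13--28.

\bibitem{bmo}M. Burger and S. Mozes, Groups acting on trees: from local to global structure, {\em Publ. Math. IH\'ES} {\bf 92} (2000), 113--150.

\bibitem{dmi}D.\v Z. Djokovi\'c and G.L. Miller, Regular groups of automorphisms of cubic graphs, {\em J. Combin. Theory Ser. B} {\bf 29} (1980), 195--230.

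\bibitem{gos}D. Goswami, Quantum group of isometries in classical and noncommutative geometry, {\em Comm. Math. Phys.} {\bf 285} (2009), 141--160.

\bibitem{gma}D. Goswami and A. Mandal, Quantum isometry group of dual of finitely generated discrete groups and quantum groups, arXiv:1408.5683.

\bibitem{isa}I.M. Isaacs, Finite group theory, Amer. Math. Soc. (2008).

\bibitem{rw1}S. Raum and M. Weber, A connection between easy quantum groups, varieties of groups and reflection groups, arXiv:1212.4742.

\bibitem{rw2}S. Raum and M. Weber, Easy quantum groups and quantum subgroups of a semi-direct product quantum group, {\em J. Noncommut. Geom.} {\bf 9} (2015), 1261--1293.

\bibitem{rw3}S. Raum and M. Weber, The full classification of orthogonal easy quantum groups, {\em Comm. Math. Phys.} {\bf 341} (2016), 751--779.

\bibitem{rva}L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, arXiv:2209.03770.

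\bibitem{sch}S. Schmidt, On the quantum symmetry of distance-transitive graphs, arXiv:1906.06537.

\bibitem{tut}W.T. Tutte, A family of cubical graphs, {\em Proc. Cambridge Philos. Soc.} {\bf 43} (1947), 459--474.

\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{wei}R. Weiss, $s$-transitive graphs, in Algebraic methods in graph theory, {\em Colloq. Math. Soc. J\'anos Bolyai} {\bf 25} (1981), 827--847.

\bibitem{wor}S.L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

\end{thebibliography}

\end{document}
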